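\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Marchenko--Pastur law for asynchronous observations}
\author{Claude}
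\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limiting spectral distribution of the Hayashi--Yoshida covariance matrix when every asset is observed on its own clock and the number of assets is proportional to the number of observations per asset. The limit is described by a matrix equation in which each clock appears only through its observation interval around a fixed time. For Poisson sampling this equation reduces to an explicit algebraic analogue of the Marchenko--Pastur equation. We use it to estimate the spectrum of the correlation matrix consistently without synchronizing the data. We also find the exact ratio of dimension to sample size, about $0.0978$ for uncorrelated assets, beyond which a positive fraction of the estimated eigenvalues is negative.
\end{abstract}

\noindent\textit{Keywords:} asynchronous observations; Hayashi--Yoshida estimator; high-frequency statistics; random matrices

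\section{Introduction}

Portfolio selection and principal component analysis both rest on the eigenvalues of an integrated covariance matrix. If the number $p$ of assets is comparable to the number $n$ of observations, the sample eigenvalues are inconsistent. For independent observations their distribution is nevertheless tied to the true spectrum by the equation of \cite{MP,Sil}, and this equation can be inverted \cite{EK}. The theory was carried over to realized covariance matrices in \cite{ZL}, for volatility matrices which vary in time through a scalar factor, and in \cite{HP}, for more general time dependence. All of these results concern synchronous observations.

Assets do not trade at the same times, however, and synchronization becomes more wasteful as the dimension grows: with $p$ independent Poisson clocks, one waits for about $\log p$ mean durations until every price has been refreshed. The standard alternative is the estimator of Hayashi and Yoshida \cite{HY05}, which multiplies all increments over overlapping intervals. Its asymptotics for two assets are classical \cite{HY08}. The $p\times p$ matrix of these pairwise estimators is not a Gram matrix and need not be positive semidefinite, so the Marchenko--Pastur theory does not apply. The question is what replaces it.

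The closest work is by Chakrabarti and Sen \cite{CS}, who raise this question and study a version of the estimator based on refresh times. They obtain a weighted Marchenko--Pastur law, under the assumption that the estimator is close in normalized Frobenius norm to a weighted sample covariance matrix (their Assumption $\mathcal A_4$). We will see that for the full Hayashi--Yoshida matrix under Poisson sampling the limit is of a different type, whatever the ratio $p/n$. In \cite{XZ,WXZ} asynchronous data are averaged over windows containing many observations, so that $p$ is of smaller order than $n$ and the clocks leave no trace in the limit. A related problem in discrete time is solved by Jurczak and Rohde \cite{JR}. For a diagonal covariance matrix and entries missing at random they determine the limit, which in the null case is a shifted Marchenko--Pastur law, together with a threshold for positive definiteness. To our knowledge, the spectrum of the Hayashi--Yoshida matrix has not been derived from assumptions on the sampling scheme, not even for independent Brownian motions observed at Poisson times.

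This paper makes two contributions. First, we solve the problem for independent stationary mixing clocks, whose laws may differ between assets. The spot covariance matrices need not be diagonal or commute, and every asset may have its own stochastic volatility with leverage. For Poisson clocks of equal intensity, the function $\log(1+e)$ which generates the Marchenko--Pastur equation is replaced by
\begin{equation}\label{F}
F(e,m)=\sqrt{2-m^2+2\sqrt{1+4e-2em}}-2 .
\end{equation}
Second, we draw statistical conclusions. The new equation can be inverted, which gives a consistent estimator of the population spectrum, and it shows exactly when negative eigenvalues enter the bulk in the uncorrelated case.

Our description of the clocks resembles the one which Martin and Vetter \cite{MV} use to test for common jumps of two processes. They keep all pairs of overlapping intervals and describe the effect of the sampling scheme through the observation intervals around a single time, in their case a jump time. We attach such an interval to every time point. The overlap of two intervals then becomes a function of the time lag, and the Fourier transform of this function is a form of rank two. As a result, the Hayashi--Yoshida matrix is close to a sum of independent indefinite matrices of bounded rank. To this sum we apply the resolvent method with concentrated quadratic forms, as developed in \cite{BZ,Lou}. Passing to the frequency domain has precedents in \cite{MM} for asynchronous data and in \cite{LAP} for random matrices built from time series.

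Section \ref{sec:setting} introduces the model and the assumptions. The limit theorem and its Poisson version are stated in Section \ref{sec:limit}, and the statistical consequences in Section \ref{sec:inference}. Section \ref{sec:proofs} contains the proofs.

\section{Setting and estimator}\label{sec:setting}

Let $p=p_n$ satisfy $p/n\to c\in(0,\infty)$. Every object below may depend on $n$, except for a constant $\Gamma\ge1$ with $p/n\le\Gamma$. For a $p\times p$ matrix $A$ we write $\|A\|$ for the operator norm, $\|A\|_F$ for the Frobenius norm, and
\[
\tau(A)=p^{-1}\tr A,\qquad \|A\|_2=p^{-1/2}\|A\|_F .
\]
If $A$ is Hermitian, $\mu_A$ is the empirical distribution of its eigenvalues. The Stieltjes transform of a measure $\mu$ is $g_\mu(z)=\int(x-z)^{-1}\mu(dx)$.

We consider a $p$-dimensional It\^o process
\[
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad t\in[0,1],
\]
where $W$ is a standard Brownian motion in $\R^p$ for a filtration $(\mathcal F_t)$. We set $\Sigma_s=\sigma_s\sigma_s^*$ and $\overline\Sigma=\int_0^1\Sigma_s\,ds$.

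The clock of the $k$-th asset is a simple point process $\Pi_k$ on $\R$. The component $X^{(k)}$ is observed at $0$, at $1$ and at all $t\in(0,1)$ with $nt\in\Pi_k$. Denote the resulting left-open observation intervals by $\mathcal I^{(k)}_i$ and the increments over them by $\Delta_iX^{(k)}$. The Hayashi--Yoshida matrix $H$ has the entries
\[
H_{kl}=\sum_{i,j}\Delta_iX^{(k)}\,\Delta_jX^{(l)}\,\one_{\{\mathcal I_i^{(k)}\cap\,\mathcal I_j^{(l)}\ne\emptyset\}} .
\]
For $x\in\R$, let $(x-\xi_k^-(x),\,x+\xi_k^+(x)]$ be the interval between consecutive points of $\Pi_k$ which contains $x$. We put $\xi_k=(\xi_k^-,\xi_k^+)$ and $\ell_k=\xi_k^-(0)+\xi_k^+(0)$.

\begin{condition}\label{condX}
\begin{enumerate}
\item[(i)] The processes $b$ and $\sigma$ are progressively measurable, with $|b_s^{(k)}|\le\Gamma$ and $\|\Sigma_s\|\le\Gamma$.
\item[(ii)] For each $\varepsilon>0$ there are an integer $d$ not depending on $n$, non-random finite sets $\mathcal A_n$ of real matrices $a$ with $\|aa^*\|\le\Gamma$, and adapted $\mathcal A_n$-valued processes $\sigma^\varepsilon$ which are constant on each $[(i-1)/d,i/d)$, such that
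\[
\log|\mathcal A_n|=o(n^2),\qquad \limsup_{n\to\infty}\E\int_0^1\|\sigma_s-\sigma_s^\varepsilon\|_2^2\,ds\le\varepsilon .
\]
\end{enumerate}
\end{condition}

\begin{condition}\label{condS}
The clocks are stationary, mutually independent and independent of $\mathcal F_1$, and $\E\ell_k^4\le\Gamma$. There is a function $\beta$, not depending on $k$ or $n$, with $\beta(y)\to0$ as $y\to\infty$, which bounds the $\beta$-mixing coefficient between $(\xi_k(x))_{x\le0}$ and $(\xi_k(x))_{x\ge y}$.
\end{condition}

Part (ii) of Condition \ref{condX} allows the volatility to depend on $W$ in any adapted way, as long as it can be described approximately by $o(n^2)$ bits. The bound on $\|\Sigma_s\|$ excludes factors whose eigenvalues grow with $p$. Jumps and microstructure noise are not part of the model.

\begin{example}
Let $\sigma_s=\diag(v_s^{(1)},\dots,v_s^{(p)})\Theta_s$. Here $\Theta$ is non-random, bounded in $\|\cdot\|$ and equicontinuous in $\|\cdot\|_2$, and the $v^{(k)}$ are adapted, uniformly bounded and equicontinuous in mean square. Freezing both factors on a time grid and rounding the $v^{(k)}$ gives Condition \ref{condX}(ii) with $\log|\mathcal A_n|=O(p)$.
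\end{example}

\begin{example}
Independent Poisson clocks with arbitrary intensities $\lambda_k\ge\lambda>0$ satisfy Condition \ref{condS} with $\beta(y)=4\ee^{-\lambda y/2}$. Indeed, if both halves of $(0,y)$ contain a point, then the past and the future of $\xi_k$ are determined by the points to the left and to the right of $y/2$, respectively. The condition also holds for stationary renewal clocks whose durations are drawn from finitely many laws with densities and finite fifth moments, since their recurrence times converge in total variation (see \cite{Asm}).
\end{example}

\section{Limit theorem for the spectrum}\label{sec:limit}

We first introduce the quantities which describe the clocks. Consider two times at lag $x$, surrounded by intervals with recurrence times $\xi$ and $\eta$. The indicator that these intervals overlap is
\[
\chi(x;\xi,\eta)=\one_{\{-\xi^+-\eta^-<x<\xi^-+\eta^+\}} .
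\]
Set $w=w(\omega)=(1+\omega^2)^{-1/2}$ and
\[
f_1(\xi,\omega)=w^{1/2}\,\frac{\ee^{\ii\omega\xi^+}+\ee^{-\ii\omega\xi^-}}2,\qquad
f_2(\xi,\omega)=w^{-1/2}\int_{-\xi^-}^{\xi^+}\ee^{\ii\omega x}\,dx .
\]
The powers of $w$ only serve to give both functions the same order. Multiplying out, we find
\begin{equation}\label{rank2}
\begin{split}
\widehat\chi(\omega;\xi,\eta)&:=\int\chi(x;\xi,\eta)\ee^{-\ii\omega x}dx
=\frac{\ee^{\ii\omega(\xi^++\eta^-)}-\ee^{-\ii\omega(\xi^-+\eta^+)}}{\ii\omega}\\
&\phantom{:}=f_1(\xi,\omega)\overline{f_2(\eta,\omega)}+f_2(\xi,\omega)\overline{f_1(\eta,\omega)} .
\end{split}
\end{equation}
This is the form of rank two mentioned above. Its matrix is $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

For fixed $p\times p$ matrices $\Sigma$ and $G$ and for $\alpha,\gamma\in\{1,2\}$, define the $p\times p$ matrices $C_{\alpha\gamma}$ and $\Lambda$ and the $2\times2$ matrix $M$ by
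\begin{align*}
C_{\alpha\gamma}(\Sigma,\omega)_{kl}&=\Sigma_{kl}\,\E\big[f_\alpha(\xi_k(0),\omega)\overline{f_\gamma(\xi_l(0),\omega)}\big],\\
M(\Sigma,\omega,G)_{\alpha\gamma}&=n^{-1}\tr\big(G\,C_{\gamma\alpha}(\Sigma,\omega)\big),\\
\Lambda(\Sigma,\omega,G)&=\sum_{\alpha,\gamma}\big[(J+M(\Sigma,\omega,G))^{-1}-J\big]_{\alpha\gamma}\,C_{\alpha\gamma}(\Sigma,\omega).
\end{align*}
The equation which governs the spectrum is
\begin{equation}\label{main}
G=(S(G)-z)^{-1},\qquad S(G)=\overline\Sigma+\frac1{2\pi}\int_0^1\!\!\int_\R\Lambda(\Sigma_s,\omega,G)\,d\omega\,ds .
\end{equation}
It involves the path of the spot covariance and the laws of the $\xi_k(0)$, and nothing else.

\begin{lemma}\label{lem:exist}
Under Conditions \ref{condX}(i) and \ref{condS} there is a number $z_0\ge4$, depending only on $\Gamma$, such that $S$ is well defined on $\{\|G\|\le2/z_0\}$ and \eqref{main} has exactly one solution $G_n(z)$ in this ball whenever $|z|\ge z_0$.
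\end{lemma}

\begin{theorem}\label{thm:main}
Suppose that Conditions \ref{condX} and \ref{condS} hold. For $\im z\ge z_0$ and non-random matrices $A_n$ with $\|A_n\|\le1$,
\begin{equation}\label{equiv}
\tau\big(A_n(H-z)^{-1}\big)-\tau\big(A_nG_n(z)\big)\overset{\PP}{\longrightarrow}0 .
\end{equation}
If $\tau(G_n(z))$ converges in probability to a non-random limit $g(z)$ for all such $z$, then $g$ is the Stieltjes transform of a probability measure $\mu$, and $\mu_H\to\mu$ weakly in probability.
\end{theorem}

Restricting $z$ to a half-plane loses nothing, since a Stieltjes transform is determined by its values there.

For Poisson clocks of equal intensity the integral over $\omega$ can be evaluated. We take the intensity to be one, so that $n$ is the expected number of observations per asset. Let $F$ be the function \eqref{F} with principal square roots, which is analytic on a neighbourhood of $\mathcal P=\{|e|,|m|\le1/10\}$. Write $F_1=\partial_eF$ and $F_2=\partial_mF$.

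\begin{theorem}\label{thm:poisson}
Suppose that Condition \ref{condX} holds and that the clocks are independent Poisson processes of intensity one, independent of $\mathcal F_1$. Then $z_0$ can be chosen such that the following holds.
\begin{enumerate}
\item[(a)] For $\|G\|\le2/z_0$, with $e_s=n^{-1}\tr(G\Sigma_s)$ and $m_s=n^{-1}\tr(G\diag\Sigma_s)$,
\[
S(G)=\int_0^1\big(F_1(e_s,m_s)\,\Sigma_s+F_2(e_s,m_s)\diag\Sigma_s\big)\,ds .
\]
\item[(b)] For every probability measure $\nu$ on $[0,\Gamma]$, every $c\in[0,\Gamma]$ and $|z|\ge z_0$, the system
\begin{equation}\label{system}
m=\int\frac{c\,\nu(dx)}{F_1(e,m)x+F_2(e,m)-z},\qquad
e=\int\frac{c\,x\,\nu(dx)}{F_1(e,m)x+F_2(e,m)-z}
\end{equation}
has exactly one solution in $\mathcal P$. Denote its component $m$ by $m_{\nu,c}(z)$.
\item[(c)] Let $\sigma$ be constant and non-random, let $\Sigma$ have unit diagonal, and let $\mu_\Sigma\to\nu$ weakly. Then $\mu_H\to\mu$ weakly in probability, where $\mu$ has compact support and $c\,g_\mu(z)=m_{\nu,c}(z)$ for $\im z\ge z_0$.
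\end{enumerate}
\end{theorem}

\begin{example}
If $F$ is replaced by $\log(1+e)$, then \eqref{system} is the Marchenko--Pastur equation for synchronous equidistant observations. The function \eqref{F} has the expansion
\[
F(e,m)=e-\tfrac54e^2-\tfrac12em-\tfrac14m^2+\cdots,
\]
and expanding \eqref{system} at $z=\infty$ gives $\int x^2\mu(dx)=\int x^2\nu(dx)+4c$. In the synchronous case the last term is $c$. The factor $4$ is the constant $2/\lambda_1+2/\lambda_2$ which appears for two Poisson clocks in \cite{HY08,MV}.
\end{example}

\section{Inference for the spectrum}\label{sec:inference}

We now invert \eqref{system}, in the spirit of \cite{EK}. Suppose that $X$ is as in Theorem \ref{thm:poisson}(c), but that each component is multiplied by an unknown positive constant. Then $\nu$ is the limiting spectrum of the correlation matrix. The unknown scales do not affect the Hayashi--Yoshida correlation matrix
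\[
\widehat H_{kl}=H_{kl}/\sqrt{H_{kk}H_{ll}}\qquad(0/0=0).
\]
Let $\hat n$ be the average number of observation intervals per asset, $\hat c=\min(p/\hat n,\Gamma)$ and $z_j=\ii jz_0$. We define $\hat\nu_n$ as a measurable minimizer of
\begin{equation}\label{contrast}
\nu'\mapsto\sum_{j\ge1}2^{-j}\big|m_{\nu',\hat c}(z_j)-\hat c\,\tau\big((\widehat H-z_j)^{-1}\big)\big|
\end{equation}
over all probability measures $\nu'$ on $[0,\Gamma]$. No sparsity is assumed, and $c$ may be arbitrarily large.

\begin{theorem}\label{thm:estimation}
In this setting, $\mu_{\widehat H}\to\mu$ and $\hat\nu_n\to\nu$ weakly in probability.
\end{theorem}

Our last result quantifies the lack of positive definiteness. For $0\le m<2$ set
\[
R(m)=\frac{d}{dm}F(m,m)=\frac{(2-2m)/u-m}{\sqrt{2-m^2+2u}},\qquad u=\sqrt{1+4m-2m^2},
\]
and let $c_*=\max_{0<m<2}mR(m)$. Numerical evaluation gives $c_*\approx0.0978$, attained near $m=0.245$.

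\begin{theorem}\label{thm:negative}
Let $\Sigma$ be the identity in Theorem \ref{thm:poisson}(c). Then
\[
\min\supp\mu=\max_{0<m<2}\Big(R(m)-\frac cm\Big).
\]
Hence $\mu((-\infty,0))>0$ if and only if $c>c_*$. For $c>c_*$, the proportion of negative eigenvalues of $H$ exceeds a positive constant with probability tending to one. For $c<c_*$ this proportion tends to zero in probability.
\end{theorem}

Roughly ten observations per asset and per dimension are therefore needed to keep the bulk positive. The theorem concerns proportions only, and we make no claim about individual extreme eigenvalues.

\begin{example}
For $\Sigma=I$, system \eqref{system} reads $z=R(m)-c/m$. A weighted Marchenko--Pastur law as in \cite{ZL,CS} satisfies the same equation with $R(m)$ replaced by $\int_0^1v_t(1+\theta v_tm)^{-1}dt$, for bounded weights $v_t\ge0$ and some $\theta>0$. This function is analytic and non-negative on $[0,2)$, whereas $R(1)<0$. Thus $\mu$ is not such a law for any $c>0$.
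\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The letter $K$ denotes constants which depend only on $\Gamma$. Constants $K_L$ may also depend on $z$ and on an integer $L$ introduced below. The clocks and some auxiliary random variables generate a $\sigma$-algebra $\mathcal S$ independent of $\mathcal F_1$. We add it to the initial $\sigma$-algebra when forming stochastic integrals.

We use three standard results; see \cite{BLM} for the first two and \cite{Ber} for the third.
\begin{itemize}
\item \emph{Efron--Stein inequality.} If a complex function of $N$ independent variables changes by at most $\delta$ when one variable is changed, its variance is at most $N\delta^2$.
\item \emph{Gaussian concentration.} If the covariance of a Gaussian vector $Y$ has operator norm at most $v$ and $\Psi$ is complex-valued and $1$-Lipschitz, then $\PP(|\Psi(Y)-\E\Psi(Y)|>\delta)\le4\exp(-\delta^2/(4v))$.
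\item \emph{Berbee's coupling.} Let $U_1,\dots,U_N$ take values in standard Borel spaces, and let the $\beta$-mixing coefficient between $(U_1,\dots,U_{r-1})$ and $U_r$ be at most $\beta$ for all $r$. Using independent auxiliary variables, one can construct independent $U_1',\dots,U_N'$ such that $U_r'$ has the law of $U_r$ and $\PP(U_r'\ne U_r)\le\beta$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Let $\ell=\xi^-+\xi^+$. The integral in $f_2$ is bounded by $\min(\ell,2/|\omega|)$. Its derivative in $\omega$ is bounded by $\min(\ell^2,2\ell/|\omega|)$, as integration by parts shows. Since $|w'|\le w$, we obtain
\[
|f_\alpha|^2+|\partial_\omega f_\alpha|^2\le Kw\,(1+\ell^4),\qquad\alpha=1,2 .
\]
For functions $\phi,\psi$ put $\phi_k=\phi(\xi_k(0))$ and $\psi_k=\psi(\xi_k(0))$. The clocks are independent, so
\begin{equation}\label{schur}
\big(\Sigma_{kl}\E[\phi_k\overline{\psi_l}]\big)_{k,l}=\diag(\E\phi_k)\,\Sigma\,\diag(\E\psi_k)^*+\diag\big(\Sigma_{kk}\Cov(\phi_k,\psi_k)\big).
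\end{equation}
In either of the norms $\|\cdot\|$ and $\|\cdot\|_2$, this matrix is bounded by $2\max_k\|\phi_k\|_{L^2}\max_k\|\psi_k\|_{L^2}$ times the norm of $\Sigma$. For $\|\Sigma\|\le\Gamma$ it follows that
\begin{equation}\label{Cbound}
\|C_{\alpha\gamma}\|+\|\partial_\omega C_{\alpha\gamma}\|\le Kw,\qquad
\|C_{\alpha\gamma}(\Sigma,\omega)-C_{\alpha\gamma}(\Sigma',\omega)\|_2\le Kw\|\Sigma-\Sigma'\|_2,
\end{equation}
and $\|M\|+\|\partial_\omega M\|\le Kw\|G\|_2$.

Choose $\rho\in(0,1]$, depending only on $\Gamma$, such that $\|M\|\le1/2$ whenever $\|G\|\le\rho$. Then $\|(J+M)^{-1}\|\le2$ and $(J+M)^{-1}-J=-(J+M)^{-1}MJ$. Hence, for $\|G\|,\|G'\|\le\rho$ and $\|\Sigma\|,\|\Sigma'\|\le\Gamma$,
\begin{equation}\label{Lbound}
\begin{gathered}
\|\Lambda\|+\|\partial_\omega\Lambda\|\le Kw^2,\\
\|\Lambda(\Sigma,\omega,G)-\Lambda(\Sigma',\omega,G')\|_2\le Kw^2\big(\|\Sigma-\Sigma'\|_2+\|G-G'\|_2\big).
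\end{gathered}
\end{equation}
As $w^2$ is integrable, there is a constant $K_0$ with $\|S(G)\|\le K_0$ and
\[
\|S(G)-S'(G')\|_2\le K_0\Big(\|G-G'\|_2+\int_0^1\|\Sigma_s-\Sigma_s'\|_2\,ds\Big),
\]
where $S'$ is formed with a second path $\Sigma'$.

Take $z_0\ge\max(2/\rho,2K_0,4)$. For $|z|\ge z_0$ we have $\|(S(G)-z)^{-1}\|\le2/|z|$. So $G\mapsto(S(G)-z)^{-1}$ maps the ball into itself, and its Lipschitz constant in $\|\cdot\|_2$ is at most $4K_0/z_0^2\le1/2$. Banach's fixed point theorem applies.
\end{proof}

The contraction property has two further consequences. The solutions for two paths satisfy
\begin{equation}\label{stab1}
\|G_n(z)-G_n'(z)\|_2\le\int_0^1\|\Sigma_s-\Sigma_s'\|_2\,ds,
\end{equation}
and every $Q$ with $\|Q\|\le2/z_0$ satisfies
\begin{equation}\label{stab2}
\|Q-G_n(z)\|_2\le2\|Q-(S(Q)-z)^{-1}\|_2\le\|I-Q(S(Q)-z)\|_2 .
\end{equation}

Next, let $h(s,t)=\sum_i\phi_i(s)\psi_i(t)$ be a finite sum with bounded $\mathcal S$-measurable complex functions $\phi_i,\psi_i$ on $(0,1]$. We write
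\[
I_{kl}(h)=\sum_i\int_0^1\phi_i\,dX^{(k)}\int_0^1\psi_i\,dX^{(l)} .
\]

\begin{lemma}\label{lem:double}
We have
\[
\E\Big|I_{kl}(h)-\int_0^1h(s,s)(\Sigma_s)_{kl}\,ds\Big|^2\le K\,\E\int_0^1\!\!\int_0^1|h(s,t)|^2\,ds\,dt .
\]
\end{lemma}

\begin{proof}
Condition on $\mathcal S$. By It\^o's product formula, the difference equals
\[
\int_0^1\Big(\int_0^th(s,t)\,dX_s^{(k)}\Big)dX_t^{(l)}+\int_0^1\Big(\int_0^sh(s,t)\,dX_t^{(l)}\Big)dX_s^{(k)} .
\]
Condition \ref{condX}(i) gives $\E|\int_0^1U\,dX^{(k)}|^2\le K\,\E\int_0^1|U_s|^2ds$ for progressively measurable $U$. We apply this twice to each term.
\end{proof}

Three intervals which intersect pairwise have a common point. Cutting the observation intervals at $0$ and $1$ therefore does not change which of them overlap, and
\begin{equation}\label{hkl}
H_{kl}=I_{kl}(h_{kl}),\qquad h_{kl}(s,t)=\chi\big(n(s-t);\xi_k(ns),\xi_l(nt)\big),\qquad h_{kl}(s,s)=1 .
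\end{equation}

\subsection{Proof of the limit theorem}

The proof has three parts. Proposition \ref{prop:approx} replaces $H$ by a sum of matrices of bounded rank, Proposition \ref{prop:det} treats this sum for non-random volatility, and a concentration argument then allows for leverage. Throughout, $z$ with $\im z\ge z_0$ and $A=A_n$ are fixed.

Fix an integer $L\ge1$ and let $N=\lfloor n/(L+\sqrt L)\rfloor$. We define blocks and frequencies by
\begin{gather*}
\mathcal B_r=(r-1)(L+\sqrt L)+(0,L],\qquad B_r=n^{-1}\mathcal B_r,\qquad r=1,\dots,N,\\
\omega_j=(2j+1)\pi/L,\qquad -L^2\le j<L^2 .
\end{gather*}
Sums over $j$ refer to this range unless stated otherwise. Note that $|f_\alpha(\cdot,\omega_j)|\le K_L$.

For each $k$ separately, apply Berbee's coupling to the restrictions of $\xi_k$ to the blocks. This gives processes $\xi_k'$ whose restrictions to the blocks are independent over $k$ and $r$ and have the original laws. On each block, $\xi_k'$ differs from $\xi_k$ with probability at most $\beta(\sqrt L)$.

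Let $Y_r$ be the matrix with the $q=4L^2$ columns $y_{r,j\alpha}\in\mathbb C^p$ given by
\[
y_{r,j\alpha}^{(k)}=L^{-1/2}\int_{B_r}\ee^{\ii\omega_jns}f_\alpha\big(\xi_k'(ns),\omega_j\big)\,dX_s^{(k)} .
\]
We write $\JJ$ for a block diagonal matrix of suitable size whose blocks all equal $J$, and we set
\[
\widetilde H=D+\sum_{r=1}^NY_r\JJ Y_r^*,\qquad
D=\overline\Sigma-\sum_{r=1}^N\int_{B_r}\frac1L\sum_j(C_{12}+C_{21})(\Sigma_s,\omega_j)\,ds .
\]
Both matrices are Hermitian.

\begin{proposition}\label{prop:approx}
With $\delta_L=L^{-1/2}+\beta(\sqrt L)^{1/2}$ we have $\limsup_n\E\|H-\widetilde H\|_2^2\le K\delta_L$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Set $\chi_L(x;\xi,\eta)=L^{-1}\sum_j\ee^{\ii\omega_jx}\widehat\chi(\omega_j;\xi,\eta)$. By \eqref{rank2}, the $(k,l)$ entry of $\sum_rY_r\JJ Y_r^*$ is $I_{kl}(\tilde h_{kl})$, where
\[
\tilde h_{kl}(s,t)=\sum_r\one_{B_r\times B_r}(s,t)\,\chi_L\big(n(s-t);\xi_k'(ns),\xi_l'(nt)\big).
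\]
Also, $D_{kl}=\int_0^1(1-\E[\tilde h_{kl}(s,s)])(\Sigma_s)_{kl}\,ds$. Lemma \ref{lem:double} and \eqref{hkl} yield
\begin{multline}\label{split}
\E|H_{kl}-\widetilde H_{kl}|^2\le K\,\E\iint|h_{kl}-\tilde h_{kl}|^2\,ds\,dt\\
+2\,\E\Big|\int_0^1\big(\tilde h_{kl}(s,s)-\E[\tilde h_{kl}(s,s)]\big)(\Sigma_s)_{kl}\,ds\Big|^2 .
\end{multline}
Given $\mathcal F_1$, the last integral is a sum of independent centred contributions from the blocks. Its second moment is thus at most $K_Ln^{-1}\E\int_0^1(\Sigma_s)_{kl}^2ds$. Summing over $k,l$ and dividing by $p$ gives at most $K_L/n$.

For $k=l$, the first term in \eqref{split} is at most $K_L/n$, because $\E\iint h_{kk}^2\le\E\ell_k/n$ and $\iint|\tilde h_{kk}|^2\le K_L/n$.

\emph{Step 2.} Let $k\ne l$, and substitute $x=ns$, $y=nt$. For all $x,y$, the pair $(\xi_k(x),\xi_l(y))$ has the law of $(\xi_k(0),\xi_l(0))$. On the blocks the same is true of $(\xi_k'(x),\xi_l'(y))$. We may therefore compute expectations with the functions $\chi$ and $\chi_L$ belonging to $(\xi_k(0),\xi_l(0))$. Here $\chi$ is the indicator of an interval of length $\ell=\ell_k+\ell_l$ which contains $0$. We pass from $h_{kl}$ to $\tilde h_{kl}$ in three stages.

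First we restrict $h_{kl}$ to $\bigcup_r\mathcal B_r^2$. The points $x\in(0,n]$ outside all blocks contribute at most $(n-NL)\E\ell$ to the squared error. For each $r$, the pairs with $x\in\mathcal B_r$ and $y\notin\mathcal B_r$ contribute at most $\E\int|u|\chi(u)du\le\E\ell^2$. The total is at most $K(nL^{-1/2}+L)$.

Second, we replace $\xi$ by $\xi'$. The expected squared error at $(x,y)$ is at most
\[
\min\big(2\beta(\sqrt L),\,2\PP(\ell\ge|x-y|)\big)\le K\min\big(\beta(\sqrt L),|x-y|^{-2}\big).
\]
Its integral over all blocks is at most $Kn\beta(\sqrt L)^{1/2}$.

Third, we replace $\chi$ by $\chi_L$. Let $\chi^\circ(u)=\sum_{i\in\mathbb Z}(-1)^i\chi(u+iL)$. For $|u|<L$, the difference $\chi^\circ(u)-\chi(u)$ vanishes unless $|u|\ge L-\ell$, and its modulus is at most $1+\ell/L$. Hence
\[
\iint_{\mathcal B_r^2}|\chi^\circ-\chi|^2(x-y)\,dx\,dy\le(1+\ell/L)^2\min(\ell,L)^2\le4\ell^2 .
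\]
The functions $L^{-1/2}\ee^{\ii\omega_ju}$, $j\in\mathbb Z$, form an orthonormal basis of $L^2(0,L)$, and $\int_0^L\chi^\circ(u)\ee^{-\ii\omega_ju}du=\widehat\chi(\omega_j)$. Since $|\chi^\circ-\chi_L|$ has period $L$, Parseval's identity gives
\[
\iint_{\mathcal B_r^2}|\chi^\circ-\chi_L|^2(x-y)\,dx\,dy=\sum_{j\in\mathbb Z:\,|\omega_j|>2\pi L}|\widehat\chi(\omega_j)|^2\le\sum_{j\in\mathbb Z:\,|\omega_j|>2\pi L}\frac4{\omega_j^2}\le K .
\]
So the third stage contributes at most $KN\le Kn/L$.

Returning to $s$ and $t$, we have shown that $\E\iint|h_{kl}-\tilde h_{kl}|^2\le Kn^{-2}(n\delta_L+L)$. We sum over $k\ne l$, divide by $p$ and use $p/n\le\Gamma$.
\end{proof}

Let $\mathcal D$ be the class of non-random measurable paths $a$ with $\|a_sa_s^*\|\le\Gamma$ which are constant on every $B_r$. An upper index $a$ marks the quantities obtained for $b=0$ and $\sigma=a$.

\begin{proposition}\label{prop:det}
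We have
\[
\limsup_{n\to\infty}\,\sup_{a\in\mathcal D}\E\big|\tau\big(A(\widetilde H^a-z)^{-1}\big)-\tau\big(AG_n^a(z)\big)\big|\le KL^{-1/2}.
\]
\end{proposition}

\begin{proof}
We drop the index $a$ and write $\Sigma_r$ for the value of $aa^*$ on $B_r$. All bounds are uniform in $a$. The matrix $D$ is non-random, and $Y_1,\dots,Y_N$ are independent.

\emph{Step 1.} By It\^o's isometry,
\[
\E\big[y^{(k)}_{r,j\alpha}\overline{y^{(l)}_{r,j'\gamma}}\big]=\frac{(\Sigma_r)_{kl}}L\int_{B_r}\ee^{\ii(\omega_j-\omega_{j'})ns}\,
\E\big[f_\alpha(\xi_k'(ns),\omega_j)\overline{f_\gamma(\xi_l'(ns),\omega_{j'})}\big]ds .
\]
By stationarity, the expectation on the right does not depend on $s$. Different frequencies are therefore exactly uncorrelated:
\begin{equation}\label{cov}
\E\big[y_{r,j\alpha}y_{r,j'\gamma}^*\big]=\one_{\{j=j'\}}\,n^{-1}C_{\alpha\gamma}(\Sigma_r,\omega_j).
\end{equation}

\emph{Step 2.} We claim that any two columns $y,\tilde y$ of $Y_r$ and any non-random $B$ with $\|B\|\le1$ satisfy
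\begin{equation}\label{quad}
\Var(y^*B\tilde y)\le K_L/n .
\end{equation}
Write $y=\int_{B_r}V_sa_s\,dW_s$ and $\tilde y=\int_{B_r}\widetilde V_sa_s\,dW_s$. The matrices $V_s,\widetilde V_s$ are diagonal and bounded by $K_L$, and their $k$-th entries depend on $\xi_k'$ only. Given $\mathcal S$, we can represent the columns as $y=U\eta$ and $\tilde y=\widetilde U\eta$ with a real standard Gaussian vector $\eta$, where
\begin{equation}\label{condcov}
\|U\|^2=\big\|\E[yy^*\mid\mathcal S]\big\|=\Big\|\int_{B_r}V_s\Sigma_rV_s^*\,ds\Big\|\le K_L/n,
\end{equation}
and likewise for $\widetilde U$. The conditional variance of $y^*B\tilde y$ is at most $2\|U^*B\widetilde U\|_F^2\le K_Lp/n^2$. The conditional mean is
\[
\int_{B_r}\sum_{k,l}\overline{(V_s)_{kk}}\,B_{kl}(\Sigma_r)_{kl}\,(\widetilde V_s)_{ll}\,ds .
\]
Changing $\xi_k'$ alters it by at most $K_Ln^{-1}\sum_l(|B_{kl}|+|B_{lk}|)|(\Sigma_r)_{kl}|$. This is at most $K_L/n$ by the Cauchy--Schwarz inequality, as the rows and columns of $B$ and $\Sigma_r$ have bounded Euclidean norms. By the Efron--Stein inequality the conditional mean has variance at most $K_Lp/n^2$, and \eqref{quad} follows. With $B=I$ we also get $\E\|Y_r\|_F^4\le K_L$.

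\emph{Step 3.} Let
\[
Q=(\widetilde H-z)^{-1},\qquad Q_r=(\widetilde H-Y_r\JJ Y_r^*-z)^{-1},\qquad\overline Q=\E Q .
\]
These matrices have norm at most $1/z_0$, and $Q-Q_r$ has rank at most $q$. For non-random $B$ with $\|B\|\le1$, this and the Efron--Stein inequality give
\begin{equation}\label{trace}
|\tr B(Q-Q_r)|\le q,\qquad\Var(\tr BQ)\le K_Ln .
\end{equation}
By \eqref{cov}, the matrix $\MM_r=\E[Y_r^*\overline QY_r]$ is block diagonal with blocks $M(\Sigma_r,\omega_j,\overline Q)$. In particular, $T_r=(\JJ+\MM_r)^{-1}$ exists and $\|T_r\|\le2$.

For columns $y,\tilde y$ of $Y_r$ we decompose
\[
y^*Q_r\tilde y-\E[y^*\overline Q\tilde y]=\big(y^*Q_r\tilde y-\tr(Q_r\E[\tilde yy^*])\big)+\tr\big((Q_r-\overline Q)\E[\tilde yy^*]\big).
\]
As $Q_r$ is independent of $Y_r$, the first term is controlled by \eqref{quad}. The second is controlled by \eqref{trace}, because $\|\E[\tilde yy^*]\|\le K/n$. Thus
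\begin{equation}\label{Mconc}
\E\|Y_r^*Q_rY_r-\MM_r\|_F^2\le K_L/n .
\end{equation}

\emph{Step 4.} The resolvent identity and $\JJ^2=I$ give $Q_rY_r=QY_r\JJ(\JJ+Y_r^*Q_rY_r)$. We rewrite this as
\[
QY_r\JJ=Q_rY_rT_r+QY_r\JJ\,(\MM_r-Y_r^*Q_rY_r)\,T_r .
\]
Multiply by $B$ from the left and by $Y_r^*$ from the right, and apply $\E\tau$. By \eqref{Mconc} and $\E\|Y_r\|_F^4\le K_L$, the last term contributes at most $K_Lp^{-1}n^{-1/2}$. The first term on the right becomes $\tau(B\,\E[Q_r]\,\E[Y_rT_rY_r^*])$. Since $\|\E[Y_rT_rY_r^*]\|\le K_L/n$ by \eqref{cov}, replacing $\E Q_r$ by $\overline Q$ costs at most $K_L/(np)$.

We now sum over $r$ and use $I=Q(D-z)+\sum_rQY_r\JJ Y_r^*$. Uniformly in $\|B\|\le1$,
\begin{equation}\label{approxeq}
|\tau(BE)|\le K_Ln^{-1/2},\qquad\text{where }E=I-\overline Q(S_L-z)
\end{equation}
and, by \eqref{cov} and the definition of $D$,
\[
S_L=D+\sum_r\E[Y_rT_rY_r^*]=\overline\Sigma+\sum_r\int_{B_r}\frac1L\sum_j\Lambda(\Sigma_r,\omega_j,\overline Q)\,ds .
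\]
We have $\|E\|\le K_L$. Choosing $B$ proportional to $E^*$ in \eqref{approxeq} gives $\|E\|_2\le K_Ln^{-1/4}$.

The $\omega_j$ are the midpoints of a partition of $[-2\pi L,2\pi L]$ into cells of length $2\pi/L$. The blocks cover $[0,1]$ up to a set of measure at most $L^{-1/2}+2L/n$. Therefore \eqref{Lbound} yields $\|S_L-S(\overline Q)\|\le K(L^{-1/2}+L/n)$. From \eqref{stab2} we conclude that
\[
\|\overline Q-G_n(z)\|_2\le K_Ln^{-1/4}+KL^{-1/2}.
\]
Finally, $\Var\tau(AQ)\le K_L/n$ by \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $Y=(Y_1,\dots,Y_N)$ and $\Phi(D,Y)=\tau(A(D+Y\JJ Y^*-z)^{-1})$. The resolvent identity and $\im z\ge1$ imply
\begin{equation}\label{lip}
|\Phi(D,Y)-\Phi(D',Y')|\le\|D-D'\|_2+p^{-1}\|Y-Y'\|_F\big(\|Y\|_F+\|Y'\|_F\big).
\end{equation}

\emph{Step 1.} Fix $\varepsilon>0$ and take $\sigma^\varepsilon$ from Condition \ref{condX}(ii). Define $\sigma'$ on each $B_r$ as the value of $\sigma^\varepsilon$ at the left end of $B_r$, and as $\sigma^\varepsilon$ elsewhere. Then $\sigma'$ is adapted and differs from $\sigma^\varepsilon$ on a set of measure at most $dL/n$. Its paths lie in a non-random set $\mathcal D_n\subset\mathcal D$ with $|\mathcal D_n|\le|\mathcal A_n|^d$.

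Let $Y',D',G_n'$ be the quantities for $(0,\sigma')$ in place of $(b,\sigma)$. On each block, $\sigma'$ is constant and known at the left end. Hence these quantities equal $Y^a,D^a,G_n^a$ evaluated at $a=\sigma'$. It\^o's isometry and the bound on the drift give
\[
\E\|Y\|_F^2+\E\|Y'\|_F^2\le K_Lp,\qquad
\E\|Y-Y'\|_F^2\le K_Lp\Big(\E\int_0^1\|\sigma_s-\sigma_s'\|_2^2\,ds+\frac1n\Big).
\]
Moreover, $\|\Sigma_s-\sigma_s'\sigma_s'^*\|_2\le K\|\sigma_s-\sigma_s'\|_2$. Combining this with \eqref{Cbound}, \eqref{stab1} and \eqref{lip}, we get
\begin{equation}\label{step1}
\limsup_{n\to\infty}\E\Big[|\Phi(D,Y)-\Phi(D',Y')|+\|G_n(z)-G_n'(z)\|_2\Big]\le K_L\sqrt\varepsilon .
\end{equation}

\emph{Step 2.} Choose $\kappa_n\to\infty$ with $\kappa_n(1+\log|\mathcal D_n|)=o(n^2)$. Let $P$ be the metric projection onto the ball $\{\|Y\|_F^2\le\kappa_np\}$, and put
\[
\Psi_a=\Phi(D^a,PY^a),\qquad\psi_a=\E[\Psi_a\mid\mathcal S].
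\]
By \eqref{lip}, $\Psi_a$ is a Lipschitz function of $Y^a$ with constant $2(\kappa_n/p)^{1/2}$. Given $\mathcal S$, the matrix $Y^a$ is Gaussian. Its blocks are independent and each has $q$ columns, so by \eqref{condcov} its covariance has operator norm at most $K_L/n$. Gaussian concentration gives, for every $\delta>0$,
\[
\PP\Big(\max_{a\in\mathcal D_n}|\Psi_a-\psi_a|>\delta\Big)\le4|\mathcal D_n|\exp\Big(-\frac{\delta^2np}{K_L\kappa_n}\Big)\to0 .
\]
Markov's inequality shows that $\PP(PY'\ne Y')$ and $\max_a\PP(PY^a\ne Y^a)$ are at most $K_L/\kappa_n$. Since $|\Phi|\le1$, it follows that $\E|\Phi(D',Y')-\psi_{\sigma'}|\to0$.

The variables $\psi_a$ are $\mathcal S$-measurable, and $\sigma'$ is independent of $\mathcal S$. Hence
\[
\E\big|\psi_{\sigma'}-\tau(AG_n'(z))\big|\le\max_{a\in\mathcal D_n}\E\big|\psi_a-\tau(AG_n^a(z))\big|\le\max_{a\in\mathcal D_n}\E\big|\Psi_a-\tau(AG_n^a(z))\big| .
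\]
By Proposition \ref{prop:det}, the upper limit of the right-hand side is at most $KL^{-1/2}$.

\emph{Step 3.} We have $|\tau(A(H-z)^{-1})-\Phi(D,Y)|\le\|H-\widetilde H\|_2$. Proposition \ref{prop:approx}, \eqref{step1} and Step 2 therefore give
\[
\limsup_{n\to\infty}\E\big|\tau(A(H-z)^{-1})-\tau(AG_n(z))\big|\le K\delta_L^{1/2}+KL^{-1/2}+K_L\sqrt\varepsilon .
\]
Letting first $\varepsilon\to0$ and then $L\to\infty$ proves \eqref{equiv}.

For the last assertion take $A=I$. Every subsequence has a further subsequence along which, almost surely, $g_{\mu_H}(z)\to g(z)$ for all $z$ with rational coordinates and $\im z\ge z_0$. By Helly's theorem and the identity theorem, $\mu_H$ converges vaguely along it to a non-random measure $\mu$, which is determined by $g$. Equation \eqref{main} implies $\|zG_n(z)+I\|\le K/|z|$. So $\mu$ has mass one, and the convergence is weak.
\end{proof}

\subsection{Proofs for Poisson sampling}

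\begin{proof}[Proof of Theorem \ref{thm:poisson}]
The variables $\xi_k^-(0)$ and $\xi_k^+(0)$ are independent standard exponentials. An elementary computation shows that $w^{-1/2}f_1$ and $w^{1/2}f_2$ are uncorrelated, with means $w^2$ and $2w^2$ and variances $\omega^2w^2/2$ and $2w^2$. By \eqref{schur},
\begin{gather*}
C_{11}=w\big(w^4\Sigma+\tfrac12\omega^2w^2\diag\Sigma\big),\qquad
C_{22}=w^{-1}\big(4w^4\Sigma+2w^2\diag\Sigma\big),\\
C_{12}=C_{21}=2w^4\Sigma .
\end{gather*}
The entries of $M$ are obtained from these by replacing $\Sigma$ with $e=n^{-1}\tr(G\Sigma)$ and $\diag\Sigma$ with $m=n^{-1}\tr(G\diag\Sigma)$. We have $(e,m)\in\mathcal P$ if $z_0\ge20\Gamma^2$. Using $w^2(1+\omega^2)=1$, we find
\begin{equation}\label{det}
\Delta(e,m,\omega):=-\det(J+M)=\frac{\omega^4+(2-m^2)\omega^2+1+4e-2em}{(1+\omega^2)^2}.
\end{equation}
Jacobi's formula for the derivative of a determinant now gives
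\[
\Lambda=\big(\partial_e\log\Delta-4w^4\big)\Sigma+\big(\partial_m\log\Delta\big)\diag\Sigma .
\]

For small $e$ and $m$, factor the numerator in \eqref{det} as $(\omega^2+r_1^2)(\omega^2+r_2^2)$ with $r_1,r_2$ close to $1$. Then
\[
r_1r_2=\sqrt{1+4e-2em},\qquad(r_1+r_2)^2=2-m^2+2r_1r_2 .
\]
Since $\int_\R\log\frac{\omega^2+r^2}{\omega^2+1}\,d\omega=2\pi(r-1)$ for $r$ close to $1$, we obtain
\begin{equation}\label{Fint}
\frac1{2\pi}\int_\R\log\Delta(e,m,\omega)\,d\omega=r_1+r_2-2=F(e,m).
\end{equation}
On a neighbourhood of $\mathcal P$ we have $|\Delta-1|\le w^2/2$. Both sides of \eqref{Fint} are therefore analytic there, the identity extends to $\mathcal P$, and we may differentiate under the integral. As $(2\pi)^{-1}\int4w^4d\omega=1$, part (a) follows.

The first and second derivatives of $F$ are bounded on $\mathcal P$. For large $z_0$, the right-hand side of \eqref{system} is thus a $1/2$-contraction of $\mathcal P$, uniformly in $\nu$, $c$ and $|z|\ge z_0$. This proves (b). It also shows that the solution is $O(1/|z|)$, jointly continuous in $(\nu,c)$ for the weak topology, analytic in $|z|>z_0$, and real for real $z$.

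In the setting of (c), part (a) gives $G_n=(F_1\Sigma+F_2-z)^{-1}$. So the pair $n^{-1}(\tr G_n\Sigma,\tr G_n)$ solves \eqref{system} for $(\mu_\Sigma,p/n)$. By continuity, $\tau(G_n(z))\to m_{\nu,c}(z)/c$, and Theorem \ref{thm:main} applies. Finally, $g_\mu$ extends analytically, with real values, to the real $z$ with $|z|>z_0$. The Stieltjes inversion formula gives $\supp\mu\subset[-z_0,z_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimation}]
\emph{Step 1.} By scale invariance we may assume that $\Sigma$ has unit diagonal. Lemma \ref{lem:double} and \eqref{hkl} give $\E|H_{kl}-\Sigma_{kl}|^2\le K/n$. Hence $\E\|H\|_2^2\le K$, and only $O_\PP(n^{1/2})$ indices $k$ satisfy $|H_{kk}-1|>n^{-1/4}$. Let $V$ be diagonal, with $V_{kk}=1$ for these indices and $V_{kk}=H_{kk}^{-1/2}$ for all others. Then $\widehat H-VHV$ has rank $O_\PP(n^{1/2})$, and $\|VHV-H\|_2=O_\PP(n^{-1/4})$. Consequently $g_{\mu_{\widehat H}}(z)-g_{\mu_H}(z)\to0$ in probability for $\im z>0$, and $\mu_{\widehat H}\to\mu$.

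\emph{Step 2.} Suppose that $m_{\nu',c}(z_j)=m_{\nu,c}(z_j)$ for all $j$. We show that $\nu'=\nu$. Every solution of \eqref{system} satisfies
\[
eF_1(e,m)+mF_2(e,m)=c+zm .
\]
The derivative of the left-hand side in $e$ equals $1$ at the origin. So the left-hand side is injective in $e$ on a small polydisc, and the components $e$ of the two solutions agree at $z_j$ for all large $j$. The first equation in \eqref{system} then gives
\[
g_{\nu'}(\zeta_j)=F_1m/c=g_\nu(\zeta_j),\qquad\zeta_j=(z_j-F_2)/F_1 .
\]
Since $\zeta_j\to\infty$ and both transforms are analytic at infinity, $\nu'=\nu$.

\emph{Step 3.} The probability measures on $[0,\Gamma]$ form a compact metric space, and $\hat c\to c$ in probability. By Step 1 and the joint continuity of $m_{\nu',c}$, the function \eqref{contrast} converges uniformly in probability to
\[
\nu'\mapsto\sum_{j\ge1}2^{-j}|m_{\nu',c}(z_j)-m_{\nu,c}(z_j)| .
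\]
This limit is continuous, and by Step 2 it vanishes only at $\nu$. Hence the minimizers converge to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
The analysis of the support follows the method of \cite{SC}.

\emph{Step 1.} For $\nu=\delta_1$ we have $e=m$, and \eqref{system} becomes $z=R(m)-c/m$. We factor
\[
\Delta(m,m,\omega)=(1+\kappa_+m)(1+\kappa_-m),\qquad\kappa_\pm(\omega)=2w^4\pm\sqrt{4w^8+(2+\omega^2)w^4}.
\]
Here $\kappa_-<0<\kappa_+$ and $|\kappa_\pm|\le Kw$. Define a finite measure $\vartheta$ with compact support by
\[
\int\phi\,d\vartheta=\frac1{2\pi}\int_\R\big(\kappa_+^2\phi(\kappa_+)+\kappa_-^2\phi(\kappa_-)\big)\,d\omega .
\]
Differentiating \eqref{Fint} along $e=m$ and using $\kappa_++\kappa_-=4w^4$, we get for small $m$
\begin{equation}\label{Rint}
R(m)=1-m\int\frac{\vartheta(d\kappa)}{1+\kappa m}.
\end{equation}
The identity
\[
(1+\omega^2)^2\Delta(m,m,\omega)=(\omega^2-1)^2+(4-m^2)\omega^2+2m(2-m)
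\]
shows that $\Delta>0$ for $0\le m<2$. Hence $\kappa_-\ge-1/2$, with equality at $\omega=1$. Since $\kappa_-$ is smooth, $\int(\kappa+1/2)^{-2}\vartheta(d\kappa)=\infty$.

For $0<m<2$ we have $u>0$ and $4u^2-(m^2-2)^2=m(16-4m-m^3)>0$. So the explicit formula for $R$ is analytic on $[0,2)$, and \eqref{Rint} holds on this whole interval.

\emph{Step 2.} Put $\zeta(z)=-1/(c\,g_\mu(z))$ and
\[
\Xi(\zeta)=c\zeta+1+\int\frac{\vartheta(d\kappa)}{\zeta-\kappa}.
\]
By \eqref{Rint}, $\Xi(-1/m)=R(m)-c/m$. So $\Xi(\zeta(z))=z$ for large $\im z$. Since $\zeta$ maps the upper half-plane into itself, this identity holds throughout the half-plane. On $(-\infty,-1/2)$ the derivative $\Xi'$ decreases strictly from $c$ to $-\infty$. It has a unique zero $\zeta_c$ there, and
\[
x_c:=\Xi(\zeta_c)=\max_{0<m<2}\big(R(m)-c/m\big).
\]

Let $x_0=\min\supp\mu$. On $(-\infty,x_0)$ the function $\zeta$ is real analytic, and it tends to $-\infty$ as $x\to-\infty$. By continuity, $\Xi(\zeta(x))=x$ whenever $\zeta(x)<-1/2$. The value $\zeta_c$ is never attained, for at such a point differentiation would give $0=1$. Thus $\zeta(x)<\zeta_c$ and $x<x_c$ for all $x<x_0$, which proves $x_0\le x_c$.

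Suppose that $x_0<x_c$. The inverse of $\Xi$ on $(-\infty,\zeta_c)$ is negative and real analytic on $(-\infty,x_c)$, and it agrees with $\zeta$ on $(-\infty,x_0)$. It therefore continues $\zeta$, and with it $g_\mu$, analytically to a neighbourhood of $x_0$, with real values on the real axis. By Stieltjes inversion $x_0\notin\supp\mu$, a contradiction. Hence $x_0=x_c$.

\emph{Step 3.} We have $x_c<0$ if and only if $mR(m)<c$ for all $m\in(0,2)$, that is, if and only if $c>c_*$. Likewise $x_c>0$ if and only if $c<c_*$. The statements on the proportion of negative eigenvalues follow from Theorem \ref{thm:poisson}(c) and the portmanteau theorem.
\end{proof}

\end{document}
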